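\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathcal S}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{Sharing pairs and complexes of separating spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge3$, we prove that the separating sphere complex of $\#_n(S^1\times S^2)$ has automorphism group $\Out(F_n)$, and that the same is true of every invariant full subcomplex of the sphere complex that contains an edge.
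\end{abstract}

\section{Introduction}\label{sec:intro}

We study the symmetries of subcomplexes of the sphere complex $\Sp_n$ of $M_n=\#_n(S^1\times S^2)$, also known as the free splitting complex of the free group $F_n$.

A separating sphere in $M_n$ splits $F_n$ as a free product, and we call the smaller of the two ranks the \emph{genus} of the sphere. Nonseparating spheres are given genus $0$. For a nonempty set $T\subset\{0,1,\ldots,\lfloor n/2\rfloor\}$, let $\Sp_n^T$ be the subcomplex spanned by the spheres with genus in $T$. These are exactly the nonempty $\Out(F_n)$-invariant full subcomplexes of $\Sp_n$ (definitions are in \S\ref{sec:background}).

Our main result determines all of their automorphism groups.

\begin{mainthm}[Rigidity of complexes of spheres]\label{thm:main}
Let $n\ge3$, and let $T\subset\{0,1,\ldots,\lfloor n/2\rfloor\}$ be a nonempty set other than $\{n/2\}$. Every simplicial automorphism of $\Sp_n^T$ is induced by a unique element of $\Out(F_n)$.
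\end{mainthm}

The exception is necessary, since $\Sp_n^{\{n/2\}}$ is an infinite set with no edges. The choice $T=\{1,\ldots,\lfloor n/2\rfloor\}$ gives the \emph{separating sphere complex}, or edge splitting complex \cite{SS}. It is the free group counterpart of the separating curve complex.

\begin{rmk}[The problem and earlier results]
Ivanov's metaconjecture \cite{ivanov} predicts that every sufficiently rich object attached to a surface has the extended mapping class group as its automorphism group. Brendle--Margalit \cite{BM19} proved it for a large family of complexes, and they proposed extending it beyond surfaces. Theorem \ref{thm:main} settles this for the complexes $\Sp_n^T$, where ``sufficiently rich'' turns out to mean ``having an edge''. To our knowledge, two cases were known.
\begin{itemize}
\item Aramayona--Souto \cite{AS} treat the whole complex $\Sp_n$. Bering--Leininger \cite{BL} strengthen this to finite rigidity.
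\item Pandit \cite{pandit} treats $T=\{0\}$. Horbez--Wade \cite{HW20} prove a variant with fewer edges.
\end{itemize}
In particular, we know of no earlier case with $0\notin T$. There are related theorems for the spine of Outer space \cite{BV}, the cyclic splitting graph \cite{HW15}, and the free factor complexes \cite{BB}.
\end{rmk}

\begin{rmk}[No smallness hypothesis]
The automorphisms of the separating curve complex were found by Brendle--Margalit \cite{BM04} and Kida \cite{kida}. For separating curves of genus at least $k$ on a surface of genus $g$, the theorem of \cite{BM19} assumes $g\ge3k+1$. Theorem \ref{thm:main} needs only $n\ge2k+1$, where $k=\min T$.
\end{rmk}

We leave two questions open.

\begin{qu}
For which $T$ does $\Sp_n^T$ admit an exhaustion by finite rigid sets?
\end{qu}

\begin{qu}
Does Theorem \ref{thm:main} extend to complexes whose vertices are submanifolds of $M_n$ with several boundary spheres, as in \cite{BM19}?
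\end{qu}

\subsection{Strategy of the proof}

The main case is $T=\{k\}$ with $1\le k<n/2$, and \S\ref{sec:general} reduces the theorem to it. We follow the plan that Huang--Tshishiku \cite{HT} use for separating curves. An object missing from the complex is encoded by a \emph{sharing pair} of vertices, and sharing pairs are recognized from incidence data. The map then extends to nonseparating objects, where a known rigidity theorem applies. Sharing pairs, and the use of moves to check that such an extension is well defined, originate in \cite{BM04}.

\paragraph{Step 1 (sharing pairs are recognized).} A sphere of genus $k$ has a small side and a large side, which are conjugacy classes of free factors. Our sharing pairs have one side in common, and they come in infinite families that we call \emph{lines} (\S\ref{sec:lines}). We characterize lines in terms of common neighbors (Theorem \ref{thm:lines}).

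\paragraph{Step 2 (the shared side is recognized).} No automorphism takes a line with a common large side to a line with a common small side. Consequently automorphisms act on the set of small sides and on the set of large sides (Theorem \ref{thm:sides}).

\paragraph{Step 3 (extending to nonseparating spheres).} If $k=1$, a large side is the same thing as a nonseparating sphere. If $k\ge2$, the lines through a vertex recover the free factor complex of its large side, and so they recover the nonseparating spheres on that side. We check that the resulting map does not depend on the vertex (Theorem \ref{thm:extend}).

\begin{rmk}[Comparison with surfaces]
The sharing pairs of \cite{BM04,HT} are certified by four auxiliary curves, one of which has larger genus. When $n=2k+1$ there are no spheres of larger genus. We use the whole set of common neighbors instead, in the spirit of the maximal joins of \cite{BM19}. This is why we obtain a theorem about automorphisms and not a finite rigid set.
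\end{rmk}

\section{Background and terminology}\label{sec:background}

Throughout, $F=F_n$ with $n\ge3$.

\subsection{Spheres and splittings}

The vertices of $\Sp_n$ are the isotopy classes of essential embedded spheres in $M_n$. A set of vertices spans a simplex if it can be realized disjointly \cite{hatcher}. This is a finite-dimensional flag complex. Distinct vertices that are not adjacent are said to \emph{cross}.

A \emph{free splitting} is a minimal nontrivial action of $F$ on a simplicial tree with trivial edge stabilizers. Sphere systems correspond to free splittings, with one orbit of edges for each sphere; see \cite{AS}. A nonseparating sphere is determined by the conjugacy class of its vertex group, which is an arbitrary free factor of corank one.

Each edge of a free splitting divides the boundary $\partial F$ into two nonempty clopen sets. We call these partitions the \emph{lifts} of the corresponding sphere. Two partitions of $\partial F$ are \emph{nested} if $\partial F$ is the union of a part of one and a part of the other. The lifts of the spheres in a simplex are pairwise nested. Conversely, a pairwise nested family consisting of finitely many $F$-orbits of partitions into two nonempty clopen sets is the edge set of a free splitting. This is the structure tree construction \cite[Ch.~II]{DD}.

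\subsection{Free factors}

Suppose $F=A*B$. An element that is not conjugate into $A$ or $B$ has a cyclic normal form $a_1b_1\cdots a_rb_r$. We call the $a_i$ and $b_i$ its \emph{cyclic $A$-syllables} and \emph{cyclic $B$-syllables}. We use the following standard facts.

\begin{enumerate}
\item[(F1)] (Kurosh) Given a free splitting, a subgroup $H\le F$ is the free product of a free group with suitable representatives of the $H$-conjugacy classes of nontrivial vertex stabilizers in $H$. In particular, a free factor of $F$ meets $H$ in a free factor of $H$. Free factors are malnormal, and hence closed under taking roots.

\item[(F2)] If $Q*\pair s=Q*\pair{s'}$, then $s'\in Qs^{\pm1}Q$. If $Q_1,Q_2$ are nontrivial and $Q_1*gQ_2g^{-1}=Q_1*g'Q_2g'^{-1}$ is a free factor, then $g'\in Q_1gQ_2$.

\item[(F3)] Fix a basis of $F$. If a subgroup is conjugate into each of several factors spanned by subsets of the basis, then it is conjugate into their intersection.

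\item[(F4)] (Serre's lemma \cite[\S I.6.5]{serre}) If $y_1,\ldots,y_r$ are nontrivial and all $y_i$ and $y_1y_i$ are elliptic in a free splitting, then $\pair{y_1,\ldots,y_r}$ is elliptic. Hence if these elements are conjugate into a free factor $D$, so is the group they generate.

\item[(F5)] Let $R,D$ be free factors. If infinitely many pairwise nonconjugate corank-one factors of $R$ are conjugate into $D$, then so is $R$. (By (F1), the subgroups $R\cap gDg^{-1}$ form finitely many conjugacy classes of free factors of $R$.)

\item[(F6)] (\cite{FR}) Let $F=G*G'$, and fix bases of $G$ and $G'$. The group of automorphisms fixing $G$ pointwise is generated by $\Aut(G')$ and the moves $y\mapsto yz$, with $y$ in the basis of $G'$ and $z$ in the basis of $G$.
\end{enumerate}

\subsection{Known rigidity theorems}

Let $\mathcal R_n$ be the graph whose vertices are the nonseparating spheres, two being adjacent when they are disjoint and their union does not separate $M_n$.

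\begin{thm}[Pandit \cite{pandit}; Horbez--Wade {\cite[\S3]{HW20}}]\label{thm:nonsep}
For $n\ge3$, the natural maps $\Out(F_n)\to\Aut(\Sp_n^{\{0\}})$ and $\Out(F_n)\to\Aut(\mathcal R_n)$ are isomorphisms.
\end{thm}

In \cite{HW20}, $\mathcal R_n$ is called the edgewise nonseparating free splitting graph. In the next statement, free factors are subgroups and not conjugacy classes.

\begin{thm}[Bestvina--Bridson {\cite[Thm.~1.1]{BB}}]\label{thm:BB}
Let $B,B'$ be free groups of the same finite rank, at least $3$. Every isomorphism between their posets of proper nontrivial free factors is induced by a unique isomorphism $B\to B'$.
\end{thm}

\section{Sharing pairs and lines}\label{sec:lines}

From now until \S\ref{sec:general}, fix $1\le k<n/2$, put $m=n-k$, and let $X=\Sp_n^{\{k\}}$.

A vertex of $X$ is a pair $(A,B)$ with $F=A*B$ and $\rk A=k$, up to simultaneous conjugation. The conjugacy classes of $A$ and $B$ are its \emph{small side} and \emph{large side}. By (F2), a vertex is determined by its two sides. The neighbors of $(A,B)$ are the vertices
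\begin{equation}\label{eqn:neighbor}
(C,A*E),\qquad\text{where } B=E*C \text{ and } \rk C=k.
\end{equation}
Adjacent vertices have no side in common. We define two kinds of lines through a vertex $\alpha=(A,B)$.

\paragraph{Large lines.} For a rank-one free factor $\pair x$ of $B$, set
\[L_\alpha(x)=\{(A',B): A'*\pair x=A*\pair x\}.\]
Its vertices have the same large side. The conjugacy class of $A*\pair x$ is the \emph{span} of the line.

\paragraph{Small lines.} Define automorphisms $\tau_a$ of $F$, for $a\in A$, in one of the following two ways. In both, $\tau_a$ fixes $A$ pointwise.
\begin{enumerate}
\item[(i)] Write $B=Q*\pair t$. Let $\tau_a$ fix $Q$ pointwise and send $t$ to $ta$.
\item[(ii)] Write $B=Q_1*Q_2$ with $\rk Q_1,\rk Q_2\ge k$. Let $\tau_a$ fix $Q_1$ pointwise and send $q\in Q_2$ to $a^{-1}qa$.
\end{enumerate}
The orbit $\{\tau_a\alpha:a\in A\}$ is a \emph{small line} of type (i) or (ii). Its vertices have the same small side. For $a\ne1$, the cyclic $A$-syllables occurring in $\tau_a(B)$ are exactly $a^{\pm1}$. Since $a\mapsto\tau_a$ is a homomorphism, it follows that the vertices $\tau_a\alpha$ are distinct.

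\medskip
A \emph{sharing pair} is a pair of distinct vertices on a common line. Every line is infinite, its vertices pairwise cross, and it is a line through each of its vertices.

\begin{lem}\label{lem:basic}
Let $\alpha=(A,B)$.
\begin{enumerate}
\item[(a)] If $(A',B)\in L_\alpha(x)\setminus\{\alpha\}$, then some element of $A'$ has cyclic $B$-syllables with respect to $A*B$, and all such syllables lie in $\pair x$. In particular, $\pair x$ is determined by this second vertex.
\item[(b)] No line properly contains another.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The syllables lie in $\pair x$ because $A'\le A*\pair x$. If there were none, then $A'$ would be elliptic in $\alpha$ by (F4). It would then be conjugate to $A$, and the two vertices would be equal.

(b) Let $\ell'\subset\ell$ be lines, and view both as lines through a vertex $\alpha\in\ell'$. They are of the same kind, since distinct vertices cannot share both sides. For large lines, apply (a). For small lines, write $\ell'=\{\tau'_b\alpha\}$ and $\ell=\{\tau_a\alpha\}$. If $\tau'_b\alpha=\tau_a\alpha$, then $a=b^{\pm1}$ by comparing cyclic $A$-syllables. So the injection $b\mapsto a$ permutes each set $\{b,b^{-1}\}$, and it is therefore onto.
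\end{proof}

\section{Automorphisms preserve sharing pairs}\label{sec:recognize}

For a set $Y$ of vertices of $X$, let $Y^\perp$ be the set of vertices adjacent to every vertex of $Y$. Call $Y$ \emph{closed} if $Y=Y^{\perp\perp}$.

\begin{thm}[Lines are preserved]\label{thm:lines}
The lines are exactly the minimal elements among the closed sets that contain two crossing vertices. In particular, every automorphism of $X$ permutes the lines.
\end{thm}

This is immediate from Lemma \ref{lem:basic}(b) and the next two propositions.

\begin{prop}\label{prop:contains}
If $\alpha$ and $\beta$ cross, then $\{\alpha,\beta\}^{\perp\perp}$ contains a line through $\alpha$.
\end{prop}

\begin{prop}\label{prop:closed}
Every line is closed.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:contains}]
Write $\alpha=(A,B)$. Below, $\gamma=(C,A*E)$ denotes an arbitrary common neighbor of $\alpha$ and $\beta$, in the form \eqref{eqn:neighbor}. We need a line through $\alpha$ whose vertices are adjacent to every such $\gamma$. Note that
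\begin{equation}\label{eqn:x-in-E}
\text{if $x\in E$, then $\gamma$ is adjacent to every vertex of $L_\alpha(x)$.}
\end{equation}

In the tree of $\alpha$, consider the edge joining the vertices fixed by $A$ and $B$. Let $V\subset\partial F$ be the set of ends on the $A$-side of this edge. The sets $bV$, for $b\in B$, are pairwise disjoint. Choose a lift $\{U,U^c\}$ of $\beta$ that is not nested with $\{V,V^c\}$. Say that this lift \emph{splits} a set if the set meets both $U$ and $U^c$.

\paragraph{Case 1:} the lift splits $wV$ for some nontrivial $w\in B$.

Suppose $w\notin E$. In the tree of the two-edge splitting $A*E*C$, the element $w$ moves the vertex fixed by $E$, so some lift of $\gamma$ separates $V$ from $wV$. That lift is not nested with $\{U,U^c\}$, which is impossible. Hence $w\in E$ for every $\gamma$. Choose a primitive element $x$ of the smallest free factor containing $w$, and apply \eqref{eqn:x-in-E}.

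\paragraph{Case 2:} the lift splits no $wV$ with $w\in B$ nontrivial.

We perform the usual surgery on $\alpha$. Consider the partition
\[P=\{V,\ U\setminus V,\ U^c\setminus V\}\]
of $\partial F$ into three nonempty clopen sets.

\medskip
\textit{Claim.} $P$ is nested with $gP$ for every $g\ne1$, and with every lift of $\gamma$.

\medskip
If $g\notin B$, then $\partial F=bV\cup gb'V$ for some $b,b'\in B$. Each of $bV$ and $b'V$ lies in a part of $P$, so $P$ and $gP$ are nested.

If $1\ne g\in B$, choose $U'\in\{U,U^c\}$ and $U''\in\{gU,gU^c\}$ with $U'\cup U''=\partial F$. The set $gV$ is not contained in $U''$, so it meets $U'$, and hence lies in $U'$. In the same way $V\subset U''$. Therefore $(U'\setminus V)\cup(U''\setminus gV)=\partial F$.

Finally, consider a lift of $\gamma$. It is nested with $\{V,V^c\}$. If it splits $V$, then one of its parts covers $\partial F$ together with $V$. Otherwise, choose a part $W$ of it and $U'\in\{U,U^c\}$ with $W\cup U'=\partial F$. As before $V\subset W$, so $W\cup(U'\setminus V)=\partial F$. This proves the claim.

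\medskip
By the claim, the three parts of $P$ define three edges of a free splitting, and these meet at a trivalent vertex with trivial stabilizer. In other words, there is a three-holed $3$-sphere on the large side of $\alpha$ that has $\alpha$ as a boundary component. It does not depend on $\gamma$, and every $\gamma$ can be made disjoint from it.

Collapse the edge $\alpha$ of this splitting. The result has a vertex of valence two with group $A$, and every edge is incident to this vertex. It is not a single loop, because $m\ge2$. So it is either a circle with a second vertex group $Q$, where $B=Q*\pair t$, or a segment with end groups $Q_1,Q_2$, where $B=Q_1*Q_2$.

The twists by elements of $A$ about one of the two half-edges at $A$ are given by the formulas for $\tau_a$ in \S\ref{sec:lines}. They are also twists of the splitting obtained by adding $\gamma$, so they fix $\gamma$. Thus $\gamma$ is adjacent to every $\tau_a\alpha$.

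This finishes the proof, except in the segment case with, say, $\rk Q_2<k$. There $\gamma$ cannot lie in the piece with group $Q_2$. It therefore lies in the piece with group $Q_1$, and $Q_2\le E$. Apply \eqref{eqn:x-in-E} with $x$ primitive in $Q_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Let $\ell$ be a line through $\alpha=(A,B)$, and let $\beta\in\ell^{\perp\perp}$ have sides represented by $A'$ and $B'$. We show that $\beta\in\ell$. For each $(C,D)\in\ell^\perp$, formula \eqref{eqn:neighbor} gives the following.
\begin{enumerate}
\item[($\dagger$)] The conjugate of $B'$ containing $C$ is $C*E'$, where $E'$ is its intersection with $D$. Moreover $D=A''*E'$ for a conjugate $A''$ of $A'$.
\end{enumerate}

\paragraph{Case 1:} $\ell=L_\alpha(x)$.

By \eqref{eqn:x-in-E}, $\ell^\perp$ contains every neighbor $(C,A*E)$ with $x\in E$. So $A'$ is conjugate into all the groups $A*E$, and hence into $R=A*\pair x$ by (F3).

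Extend $x$ to a basis $x,y_1,\ldots,y_{m-1}$ of $B$. Each of the elements $y_i$, $y_1y_i$ and $y_1x^j$ lies in one of the groups $C$, so it is conjugate into $B'$. By (F5), $\pair{x,y_1}$ is conjugate into $B'$. Then by (F4), $B$ is conjugate to $B'$.

Apply (F1) to $R$ and the splitting $\beta$. By rank, $R=A''*\pair x$ for a conjugate $A''$ of $A'$. The vertex $(A'',B)\in\ell$ has the same sides as $\beta$, so it equals $\beta$.

\paragraph{Case 2:} $\ell$ is small of type (i).

For every $q\in Q$ and every decomposition $Q=E_0*C$ with $\rk C=k$, we have
\[(C,\ A*E_0*\pair{qt})\in\ell^\perp.\]
The groups $E_0$ have trivial intersection. By (F3), $A'$ is conjugate into $A*\pair{qt}$ for each $q$. For $q\neq1$, a cyclically reduced word in $A*\pair{qt}$ that involves $qt$ also involves letters of $Q$, so it is not conjugate into $A*\pair t$. By (F4), $A'$ is conjugate to $A$. Also by (F4), we may assume that $Q\le B'$.

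In ($\dagger$), the group $E'$ contains $E_0$ as a free factor of corank one. Hence $B'=Q*\pair s$ for some $s\in A*E_0*\pair{qt}$. By (F2), the set $Qs^{\pm1}Q$ depends only on $B'$. Fix $q$ and write $s$ in normal form in $Q*(A*\pair{qt})$. Its interior $Q$-syllables lie in every $E_0$, so there are none. Thus for each $q$ we may choose $s=s_q\in A*\pair{qt}$.

Take $q$ to be a basis element of $Q$, and write $s_q$ as a reduced word in $q$, $t$ and a basis of $A$. Every $t$ is preceded by $q$, and every $t^{-1}$ is followed by $q^{-1}$. Since $s_q\in Qs_1^{\pm1}Q$, the letters $q^{\pm1}$ occur only at the two ends of the word. The exponent sum of $t$ is $\pm1$, because $A$ and $B'$ span $H_1(F)$. These conditions force $s_q=(qta)^{\pm1}$ with $a\in A$. Hence $\beta=\tau_a\alpha$.

\paragraph{Case 3:} $\ell$ is small of type (ii).

For every decomposition $Q_1=E_0*C$ with $\rk C=k$, the vertex $(C,D)$ with $D=A*E_0*Q_2$ lies in $\ell^\perp$. The same holds with $Q_1$ and $Q_2$ exchanged. By (F3), $A'$ is conjugate to $A$. By (F4), we may assume that $B'$ contains $Q_1$ and a conjugate of $Q_2$.

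Apply ($\dagger$) to $(C,D)$. The subgroup $Q_2$ of $D=A''*E'$ is conjugate into $C*E'$, so it is conjugate within $D$ into $E'$. Also $E_0\le E'$. By (F1) and a rank count, $E'=E_0*gQ_2g^{-1}$ with $g\in D$. Thus $B'=Q_1*gQ_2g^{-1}$.

By (F2), the double coset $Q_1gQ_2$ depends only on $B'$. Write its shortest element in normal form in $A*Q_1*Q_2$. Its $Q_1$-syllables lie in every $E_0$, so there are none. By symmetry it has no $Q_2$-syllables. It therefore lies in $A$, and $\beta\in\ell$.
\end{proof}

\section{Automorphisms preserve the shared side}\label{sec:sides}

\begin{thm}[Sides are preserved]\label{thm:sides}
An automorphism $\phi$ of $X$ takes large lines to large lines and small lines to small lines. Two vertices have the same large (resp.\ small) side if and only if their images under $\phi$ do.
\end{thm}

\begin{proof}
By (F6), two vertices with the same large side are joined by a chain of large lines, and two vertices with the same small side are joined by a chain of small lines. So the second statement follows from the first, applied to $\phi^{\pm1}$.

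Let $\ell$ be a line through $\alpha=(A,B)$. By Theorem \ref{thm:lines}, it is enough to show that $\ell$ is small if and only if the following holds.
\begin{enumerate}
\item[($\ddagger$)] There are a line $\ell'\ne\ell$ through $\alpha$ and an injection $\iota:\ell\setminus\{\alpha\}\to\ell'\setminus\{\alpha\}$ such that $\beta,\iota(\beta)$ is a sharing pair for every $\beta$.
\end{enumerate}

\paragraph{Case 1:} $\ell=\{\tau_a\alpha\}$ is small.

For type (i), write $Q=Q_0*\pair y$. Let $\ell'=\{\tau'_a\alpha\}$, where $\tau'_a$ fixes $Q_0*\pair t$ and sends $y$ to $ya$. We have
\[\tau_a(B)=\pair{Q_0,\ y(ta)^{-1}}*\pair{ta}.\]
Multiplying the last generator on the right by $a^{-1}$ produces $\tau'_{a^{-1}}(B)$.

For type (ii), write $Q_1=Q_0*\pair y$. Let $\tau'_a$ fix $Q_0*Q_2$ and send $y$ to $ya$. We have
\[\tau_a(B)=\pair{Q_0,\ ya^{-1}Q_2ay^{-1}}*\pair y,\]
and the same operation produces $\tau'_{a^{-1}}(B)$.

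In both types, $\tau_a\alpha$ and $\tau'_{a^{-1}}\alpha$ are a sharing pair for $a\ne1$. Also $\ell'\ne\ell$, because $y$ is conjugate into every large side on $\ell$, but not into every large side on $\ell'$. So ($\ddagger$) holds.

\paragraph{Case 2:} $\ell=L_\alpha(x)$ is large.

Suppose ($\ddagger$) holds. The line $\ell'$ is not small, since otherwise $\beta$ and $\iota(\beta)$ would have no side in common. So $\ell'=L_\alpha(y)$ with $\pair y\ne\pair x$, and $x,y$ freely generate a subgroup of rank two. Fix a basis $a_1,\ldots,a_k$ of $A$. For $i\ge2$, consider the distinct vertices
\[\beta_i=(A_i,B)\in\ell,\qquad A_i=\pair{a_1x^i,\ldots,a_kx^i}.\]
Write $\iota(\beta_i)=(A'',B)$ with $A''*\pair y=A*\pair y$. By Lemma \ref{lem:basic}(a), the cyclic $B$-syllables of elements of $A_i$, with respect to $A''*B$, all lie in one rank-one free factor $\pair z$.

Write $a_j=y^{p_j}u_jy^{q_j}$, where the normal form of $u_j$ in $A''*\pair y$ begins and ends in $A''$. Then $y^{q_j}x^iy^{p_j}$ is a cyclic syllable of $a_jx^i$. It is not in $\pair y$, so $\pair z\cap\pair y=1$. Hence no nontrivial power of $y$ is a cyclic syllable of an element of $A_i$.

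It follows that $u_j\in A''$. Killing $y$ shows that the $u_j$ form a basis of $A''$. Considering the elements $a_ja_l^{-1}\in A_i$, we then see that $p_j=p$ and $q_j=q$ do not depend on $j$. Therefore
\[\iota(\beta_i)=(\pair{a_1y^{-s},\ldots,a_ky^{-s}},B),\qquad s=p+q\ne0.\]
The element $y^qx^iy^p$ lies in $\pair z\cap\pair{x,y}$, which is a rank-one free factor of $\pair{x,y}$. It is not a proper power in $\pair{x,y}$, so $x^iy^s$ is primitive there. Thus the group $\pair{x,y\mid x^iy^s}$ is cyclic. Since it surjects onto $\Z/i*\Z/s$, we get $s=\pm1$. So $\iota$ takes at most two values on the vertices $\beta_i$, a contradiction.
\end{proof}

\section{Extending the automorphism}\label{sec:extend}

Fix an automorphism $\phi$ of $X$. In this section we prove the following.

\begin{thm}\label{thm:extend}
The automorphism $\phi$ is induced by a unique element of $\Out(F_n)$.
\end{thm}

The proof attaches to $\phi$ an automorphism $\widetilde\phi$ of the graph $\mathcal R_n$. For $k=1$ this needs no further work. Large sides are then the vertex groups of nonseparating spheres, so Theorem \ref{thm:sides} gives a permutation $\widetilde\phi$ of the vertices of $\mathcal R_n$. By \eqref{eqn:neighbor}, two nonseparating spheres are adjacent in $\mathcal R_n$ exactly when their vertex groups are the large sides of two adjacent vertices of $X$. So $\widetilde\phi$ is an automorphism.

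In \S\ref{sec:local} and \S\ref{sec:define} we assume $k\ge2$, and hence $m\ge3$.

\subsection{Recovering the large side of a vertex}\label{sec:local}

\begin{prop}\label{prop:local}
Let $\alpha=(A,B)$ and $\phi(\alpha)=(A',B')$. There is a unique isomorphism $g_\alpha:B\to B'$ such that $\phi(L_\alpha(x))=L_{\phi(\alpha)}(g_\alpha(x))$ for every primitive $x\in B$.
\end{prop}

For a free factor $J$ of $B$, let $\Pi(J)$ be the set of rank-one free factors of $J$. For a small line $\ell$ through $\alpha$, let $W(\ell)$ be the set of $\pair x\in\Pi(B)$ with the following property: through each vertex of $\ell$ there is a large line with the same set of small sides as $L_\alpha(x)$.

\begin{lem}\label{lem:W}
If $\ell$ has type (i), then $W(\ell)=\Pi(Q)\cup\Pi(t^{-1}Qt)$. If $\ell$ has type (ii), then $W(\ell)=\Pi(Q_1)\cup\Pi(Q_2)$.
\end{lem}

\begin{proof}
If $x$ lies in one of the listed factors, then $\tau_a(x)$ is $x$ or $a^{-1}xa$. So $L_{\tau_a\alpha}(\tau_a(x))$ has the same small sides as $L_\alpha(x)$.

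Conversely, let $\pair x\in W(\ell)$. Fix a basis $a=a_1,a_2,\ldots,a_k$ of $A$. Choose $x'\in\tau_a(B)$ such that $L_{\tau_a\alpha}(x')$ has the same small sides as $L_\alpha(x)$. The groups $A*\pair x$ and $A*\pair{x'}$ are conjugate by (F5), and hence equal by malnormality. By (F2), $x'\in Ax^{\pm1}A$. The retraction $F\to B$ that kills $A$ restricts to the inverse of $\tau_a:B\to\tau_a(B)$, so $x'=\tau_a(x)^{\pm1}$. Therefore $\tau_a(x)\in AxA$.

In type (ii), this says that $x\in Q_1\cup Q_2$. In type (i), it says that $t$ can occur only as the last letter of $x$, and $t^{-1}$ only as the first. It remains to exclude $x=(qt)^{\pm1}$ with $q\in Q$. In that case $\pair{aqt,a_2,\ldots,a_k}$ is a small side on $L_\alpha(x)$. No conjugate of it is complementary to $\tau_a(B)$, because $aqt$ is homologous to $qta\in\tau_a(B)$. This contradicts the choice of $x'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
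By Lemma \ref{lem:basic}(a) and Theorem \ref{thm:sides}, the action of $\phi$ on large lines gives a bijection $\Pi(B)\to\Pi(B')$. It carries $W(\ell)$ to $W(\phi(\ell))$.

Let $\mathcal W$ be the family of intersections of finitely many, and at least one, of the sets $W(\ell)$. By Lemma \ref{lem:W}, each member of $\mathcal W$ is a finite union of sets $\Pi(J)$ with $J$ a proper free factor of $B$. If $B=Q*\pair t$, the lines defined by $(Q,t)$ and $(Q,t^{-1})$ show that $\Pi(Q)\in\mathcal W$. Taking intersections, $\Pi(J)\in\mathcal W$ for every proper free factor $J$.

By passing to homology, we see that a nonempty $\Pi(J)$ is not a finite union of sets $\Pi(J_i)$ with $J_i\subsetneq J$. So the sets $\Pi(J)$, for $J$ proper and nontrivial, are exactly the nonempty members of $\mathcal W$ that are not finite unions of smaller members.

The same description holds for $B'$. Hence our bijection induces an isomorphism between the posets of proper nontrivial free factors of $B$ and $B'$. Apply Theorem \ref{thm:BB}.
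\end{proof}

\subsection{Defining the extension $\widetilde\phi$}\label{sec:define}

Let $\sigma$ be a nonseparating sphere with vertex group $H$. Call a basis
\[(a_1,\ldots,a_k,\ y_1,\ldots,y_{m-1},\ t)\]
of $F$ \emph{adapted} if its first $n-1$ elements generate $H$. Put $A=\pair{a_1,\ldots,a_k}$, $Q=\pair{y_1,\ldots,y_{m-1}}$, $B=Q*\pair t$ and $\alpha=(A,B)$. With the notation of Proposition \ref{prop:local}, define $\widetilde\phi(\sigma)$ to be the nonseparating sphere with vertex group
\[H'=A'*g_\alpha(Q).\]
Changing the representative $(A',B')$ of $\phi(\alpha)$ only conjugates $H'$. By malnormality, $H'$ is, up to conjugacy, the only corank-one free factor that contains the spans of all the lines $\phi(L_\alpha(y_i))$.

\begin{lem}\label{lem:well-defined}
The sphere $\widetilde\phi(\sigma)$ does not depend on the adapted basis.
\end{lem}

\begin{proof}
By Nielsen's generators for $\Aut(H)$ and (F2), any two adapted bases are related by moves that preserve $A$, $Q$ and $B$, together with the moves
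\[t\mapsto ta_1,\qquad y_1\mapsto y_1a_1,\qquad a_1\mapsto a_1y_1.\]
Let $\beta$ be the vertex attached to the basis obtained by one of these three moves.

\paragraph{Case 1:} $t\mapsto ta_1$ or $y_1\mapsto y_1a_1$.

If $y_i$ is unchanged, then $L_\alpha(y_i)$ and $L_\beta(y_i)$ have the same small sides. For the second move, $L_\alpha(y_1)$ and $L_\beta(y_1a_1)$ have the common small sides $\pair{a_1,a_2y_1^r,a_3,\ldots,a_k}$ for $r\in\Z$. (This uses $k\ge2$.)

So corresponding lines have infinitely many small sides in common. By Theorem \ref{thm:sides}, so do their images. By (F5) the images have the same spans, and these spans determine $H'$.

\paragraph{Case 2:} $a_1\mapsto a_1y_1$.

Here $\beta=(A_1,B)\in L_\alpha(y_1)$, where $A_1=\pair{a_1y_1,a_2,\ldots,a_k}$. Put $Q'=g_\alpha(Q)$. Represent $\phi(\beta)$ as $(A_1',B')$ with
\[A_1'*\pair{g_\alpha(y_1)}=A'*\pair{g_\alpha(y_1)}.\]
Then $H'=A_1'*Q'$, so it is enough to show that $g_\beta(Q)=Q'$. Since $L_\beta(y_1)=L_\alpha(y_1)$, we have $g_\beta(y_1)\in Q'$.

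For $i\ge2$, the vertex $\beta_i=(\pair{a_1y_i,a_2,\ldots,a_k},B)$ is different from $\beta$, and it lies on both $L_\alpha(y_i)$ and $L_\beta(y_1^{-1}y_i)$. Consider the cyclic $B'$-syllables, with respect to $A_1'*B'$, of the elements in the small side of $\phi(\beta_i)$. The first line shows that this small side is conjugate into $H'$, so the syllables lie in $Q'$. The second line and Lemma \ref{lem:basic}(a) show that some syllable is a nontrivial power of $g_\beta(y_1^{-1}y_i)$. Hence $g_\beta(y_1^{-1}y_i)\in Q'$.

Thus $g_\beta(Q)\le Q'$. These are free factors of the same rank, so they are equal.
\end{proof}

The same construction applied to $\phi^{-1}$ gives the inverse of $\widetilde\phi$. Suppose that $\sigma_1,\sigma_2$ are adjacent in $\mathcal R_n$. Their vertex groups are obtained from a single basis by omitting one of its last two elements. So they have the form $A*Q_1$ and $A*Q_2$, with $Q_1,Q_2\le B$, for a single vertex $\alpha=(A,B)$. Any automorphism of $F$ that takes $A$ to $A'$ and restricts to $g_\alpha$ on $B$ carries both $\sigma_i$ to $\widetilde\phi(\sigma_i)$. Hence $\widetilde\phi$ and its inverse preserve edges, and $\widetilde\phi\in\Aut(\mathcal R_n)$.

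\subsection{The extension determines $\phi$}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
For every $k\ge1$, the assignment $\phi\mapsto\widetilde\phi$ respects composition. It sends the action of $h\in\Out(F_n)$ on $X$ to the action of $h$ on $\mathcal R_n$. By Theorem \ref{thm:nonsep}, it remains to show that $\phi$ is the identity whenever $\widetilde\phi$ is. Let $\alpha=(A,B)$ and $\phi(\alpha)=(A',B')$.

If $k=1$, then $\phi$ fixes every large side. In particular $B'$ is conjugate to $B$. By \eqref{eqn:neighbor}, $A'$ is conjugate into the large side $A*E$ of each neighbor of $\alpha$. So $A'$ is conjugate to $A$ by (F3).

If $k\ge2$, then $A'$ is conjugate into $A*Q$ for each corank-one factor $Q$ of $B$. So $A'$ is conjugate to $A$ by (F3). Thus $\phi$ fixes every small side. Applying this to the neighbors of $\alpha$, each rank-$k$ factor of $B$ is conjugate into $B'$. So $B$ is conjugate to $B'$ by (F4).

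In both cases $\phi(\alpha)$ and $\alpha$ have the same sides, so they are equal.
\end{proof}

\section{Spheres of several genera}\label{sec:general}

Let $T$ be as in Theorem \ref{thm:main} and put $k=\min T$, so that $0\le k<n/2$. We single out the vertices of genus $k$ by the familiar join criterion; compare \cite{AS}.

\begin{lem}\label{lem:join}
A vertex of $\Sp_n^T$ has genus $k$ if and only if its link is not a join of two nonempty complexes.
\end{lem}

\begin{proof}
A sphere of genus greater than $k$ is separating and has spheres of genus $k$ on both sides, so its link is a join.

Let $\alpha$ have genus $k$. Let $B$ be its large side if $k\ge1$, and its vertex group if $k=0$. Every vertex of the link lies in the component of $M_n\setminus\alpha$ with group $B$. Form a graph $\Gamma$ on the vertices of the link by joining those that cross. We must show that $\Gamma$ is connected. It has finitely many components, because vertices from different components span a simplex.

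Cap off the boundary of the component with group $B$ by balls. A vertex $\gamma$ of the link then gives a free splitting $\bar\gamma$ of $B$, unless $k=0$ and $\gamma$ is a genus-one sphere $\pair t*B$. In that exceptional case, write $B=Q*\pair y$. The nonseparating sphere with vertex group $Q*\pair{ty^{-1}}$ lies in the link. It crosses $\gamma$, because neither $t$ nor $B$ is elliptic in it. So it is enough to connect two non-exceptional vertices $\gamma_1,\gamma_2$.

Choose $\theta$ in the stabilizer of $\alpha$ that induces a fully irreducible outer automorphism of $B$. After passing to a power, $\theta$ preserves each component of $\Gamma$. It acts loxodromically on the free factor complex of $B$ \cite[Thm.~9.3]{BF}, or on the Farey graph if $\rk B=2$. Hence for large $N$ the splittings $\theta^N\bar\gamma_1$ and $\bar\gamma_2$ have no common refinement. Then $\theta^N\gamma_1$ crosses $\gamma_2$, so $\gamma_1$ and $\gamma_2$ lie in the same component.
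\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi$ be an automorphism of $\Sp_n^T$. By Lemma \ref{lem:join}, it restricts to an automorphism of $\Sp_n^{\{k\}}$. This restriction is induced by a unique $h\in\Out(F_n)$, by Theorem \ref{thm:extend} if $k\ge1$ and by Theorem \ref{thm:nonsep} if $k=0$. Replacing $\phi$ by $h^{-1}\phi$, we may assume that $\phi$ fixes every vertex of genus $k$.

Let $\delta$ be any other vertex, with splitting $F=G_1*G_2$. Then $\phi(\delta)$ has genus greater than $k$, and it is adjacent to every genus-$k$ neighbor of $\delta$. We claim that every primitive element of $G_1$ or $G_2$ is elliptic in $\phi(\delta)$.

If $k\ge1$, such an element lies in the small side of a genus-$k$ neighbor of $\delta$, and $\phi(\delta)$ lies on the large side of that neighbor.

If $k=0$, extend the element to a basis of $F$ contained in $G_1\cup G_2$. The $n$ spheres dual to this basis are adjacent to $\delta$, and hence to $\phi(\delta)$. So $\phi(\delta)$ is a separating edge in a blow-up of the corresponding rose, and every basis element is elliptic in it.

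This proves the claim. By (F4), $G_1$ and $G_2$ are elliptic in $\phi(\delta)$. Together they span $H_1(F)$, so they are conjugate into different vertex groups of $\phi(\delta)$, and by rank they are conjugate to these vertex groups. By (F2), $\phi(\delta)=\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.~Aramayona and J.~Souto, \emph{Automorphisms of the graph of free splittings}, Michigan Math.\ J.\ \textbf{60} (2011).

\bibitem{BL} E.~A.~Bering IV and C.~J.~Leininger, \emph{Finite rigid sets in sphere complexes}, arXiv:2204.02204.

\bibitem{BB} M.~Bestvina and M.~R.~Bridson, \emph{Rigidity of the free factor complex}, arXiv:2306.05941.

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv.\ Math.\ \textbf{256} (2014).

\bibitem{BM04} T.~Brendle and D.~Margalit, \emph{Commensurations of the Johnson kernel}, Geom.\ Topol.\ \textbf{8} (2004).

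\bibitem{BM19} T.~Brendle and D.~Margalit, \emph{Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J.\ Amer.\ Math.\ Soc.\ \textbf{32} (2019).

\bibitem{BV} M.~R.~Bridson and K.~Vogtmann, \emph{The symmetries of outer space}, Duke Math.\ J.\ \textbf{106} (2001).

\bibitem{DD} W.~Dicks and M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{FR} D.~I.~Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte I, II}, Mat.\ Sbornik \textbf{8} (1940) and \textbf{9} (1941).

\bibitem{hatcher} A.~Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment.\ Math.\ Helv.\ \textbf{70} (1995).

\bibitem{HW15} C.~Horbez and R.~D.~Wade, \emph{Automorphisms of graphs of cyclic splittings of free groups}, Geom.\ Dedicata \textbf{178} (2015).

\bibitem{HW20} C.~Horbez and R.~D.~Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{373} (2020).

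\bibitem{HT} J.~Huang and B.~Tshishiku, \emph{Finite rigid sets and the separating curve complex}, arXiv:2109.06986.

\bibitem{ivanov} N.~V.~Ivanov, \emph{Fifteen problems about the mapping class groups}, in Problems on mapping class groups and related topics, Proc.\ Sympos.\ Pure Math.\ \textbf{74}, 2006.

\bibitem{kida} Y.~Kida, \emph{Automorphisms of the Torelli complex and the complex of separating curves}, J.\ Math.\ Soc.\ Japan \textbf{63} (2011).

\bibitem{pandit} S.~Pandit, \emph{The complex of non-separating embedded spheres}, Rocky Mountain J.\ Math.\ \textbf{44} (2014).

\bibitem{SS} L.~Sabalka and D.~Savchuk, \emph{On the geometry of the edge splitting complex}, Groups Geom.\ Dyn.\ \textbf{8} (2014).

\bibitem{serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
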